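\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The Minimal Density of a Letter\\ in Power-free Binary Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho(x)$ be the least possible density of $1$'s in an infinite binary word with no factor of exponent $x$ or more.
Kolpakov, Kucherov, and Tarannikov estimated this function in the 1990s, and in 2007 Ochem conjectured its values for $x\ge(5+\sqrt5)/2$.
We determine $\rho(x)$ for all such $x$ outside the interval $(29/7,\,3+\sqrt3)$: it is the slope of a Sturmian word whose continued fraction is chosen greedily.
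Inside this interval we show that the greedy word is never optimal.
In particular,
$\rho(N)=\frac12\bigl(1-\sqrt{(N-3)/(N+1)}\bigr)$ for every integer $N\ge4$.
This proves the first part of Ochem's conjecture.
The second part is false in general, and we list the cases in which it holds.
Finally, we find all discontinuities of $\rho$ beyond $5$, and show that $\rho$ takes continuum many values and so is not piecewise constant.
No proof uses a computer.
\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

A binary word that avoids high powers cannot have too few $1$'s. Our aim is to say exactly how few it can have.

All words are over $\{0,1\}$. We write $|u|$ for the length of a finite word $u$, and $|u|_1$ for its number of $1$'s. The word $u^-$ is $u$ without its last letter.
A positive integer $p\le|u|$ is a \emph{period} of $u$ if any two letters of $u$ at distance $p$ are equal. The \emph{exponent} of $u$ is $|u|$ divided by its least period.
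For example, $0010010$ has exponent $7/3$.
For real $x$, a word is \emph{$x$-free} if all its nonempty factors have exponent less than $x$.

The Thue--Morse word $\mathbf t=01101001\cdots$ is a product of copies of $01$ and $10$. Thue \cite{Thue} proved that it is \emph{overlap-free}: it has no factor of period $p$ and length $2p+1$.
So infinite $x$-free words exist for every $x>2$, and we can define the \emph{minimal density function}
\[
\rho(x)=\lim_{\ell\to\infty}\ \frac1\ell\,\min\{\,|u|_1 : u \text{ is $x$-free and } |u|=\ell\,\}.
\]
The limit exists because the minimum is superadditive in $\ell$.
The \emph{density} of an infinite word is the limit of $|u|_1/|u|$ over its prefixes $u$, when this limit exists. Every $x$-free word with a density has density at least $\rho(x)$.

We write $[a_0;a_1,a_2,\ldots]$ for a regular continued fraction, and a bar marks its periodic part. For an integer $n\ge3$ we put $\lambda_n=(n+\sqrt{n^2-4})/2$, so that $\lambda_n+1/\lambda_n=n$.

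\subsection{The minimal density function}

Kolpakov and Kucherov \cite{KK} introduced this function and showed that $\rho(N)\sim1/N$ for integers $N\to\infty$. Together with Tarannikov, they then proved the following \cite{KKT}.

\begin{theorem}\label{t:KKT}
The function $\rho$ is discontinuous at $7/3$ and at every integer $N\ge3$. Moreover,
$\rho(N)=1/N+1/N^3+1/N^4+O(1/N^5)$.
\end{theorem}

They also asked what the other discontinuities are, and whether $\rho$ is piecewise constant.

Later work mostly treats small exponents, by computer. For ternary squarefree words, Tarannikov \cite{Tar} estimated the minimal density of a letter, and Khalyavin \cite{Kha} proved that it equals $883/3215$. Bounds for binary cubefree words are given by Grimm and Heuer \cite{GH}. Ochem \cite{Ochem} obtained new bounds on $\rho$ and further discontinuities.

For larger exponents, Sturmian words become available (see \cite[Ch.~2]{Lothaire} for background). The supremum of the exponents in a Sturmian word is given by an explicit formula in the partial quotients of its slope \cite{CdL,DL}. Its least value is $(5+\sqrt5)/2$, attained by the Fibonacci word \cite{MP}.
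Ochem \cite{Ochem} used this formula to bound $\rho$ from above, and conjectured that his bounds are exact. For fixed $n$, put
\[
D_{-1}=-1,\quad D_0=1,\quad D_{k+1}=nD_k-D_{k-1},\qquad U_{n,k}=n+1-\frac{D_{k-1}+2}{D_k}.
\]
As $k$ grows, $U_{n,k}$ increases from $U_{n,0}=n$ to the limit $1+\lambda_n$. In our notation the conjecture reads as follows.

\begin{conjecture}[Ochem]\label{c:ochem}\leavevmode
\begin{enumerate}
\item[(a)] If $n\ge3$, then $\rho(x)=[0;n,\overline{1,n-2}]$ for all $x\in[1+\lambda_n,\,n+1]$.
\item[(b)] If $n\ge4$ and $k\ge0$, then $\rho(x)=[0;n,(1,n-2)^k,\overline{1,n-3}]$ for all $x\in(U_{n,k},\,U_{n,k+1}]$.
\end{enumerate}
\end{conjecture}

Here $(1,n-2)^k$ stands for $k$ repetitions of the pair. The intervals in the conjecture cover all $x\ge1+\lambda_3=(5+\sqrt5)/2$.
To the best of our knowledge, $\rho(x)$ has not previously been determined at any point of this range.

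\subsection{Questions and Results}

We address three questions.
\begin{itemize}
\item What is $\rho(x)$, and in particular what is $\rho(N)$ for an integer $N$?
\item Is Conjecture~\ref{c:ochem} true?
\item Where is $\rho$ discontinuous, and is it piecewise constant?
\end{itemize}

Let $x\ge(5+\sqrt5)/2$. Starting from $q_{-1}=0$ and $q_0=1$, define for $i\ge0$
\begin{equation}\label{e:digits}
v_i=\frac{q_{i-1}+2}{q_i},\qquad m_i=\lceil x+v_i\rceil-3,\qquad q_{i+1}=(m_i+1)q_i-q_{i-1}.
\end{equation}
We call the $m_i$ the \emph{digits} of $x$. We shall see that they are all at least $2$. Put
\[
\sigma(x)=[0;m_0,1,m_1-1,1,m_2-1,1,m_3-1,\ldots].
\]
Our main result concerns the first question.

\begin{theorem}\label{t:main}
Let $x\ge(5+\sqrt5)/2$. Then $\rho(x)\le\sigma(x)$, and equality holds if and only if $x\notin(29/7,\,3+\sqrt3)$.
\end{theorem}

The exceptional interval is approximately $(4.143,\,4.732)$. It contains no integer, so the expansion in Theorem~\ref{t:KKT} can be replaced by a closed form.

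\begin{corollary}\label{c:integer}
For every integer $N\ge4$ we have
$\displaystyle\rho(N)=\frac12\left(1-\sqrt{\frac{N-3}{N+1}}\right)$.
\end{corollary}

For example, $\rho(4)=(5-\sqrt5)/10$ and $\rho(5)=(3-\sqrt3)/6$.
The next theorem decides every case of Ochem's conjecture.

\begin{theorem}\label{t:ochem}
Conjecture~\ref{c:ochem}(a) is true for all $n\ge3$. Conjecture~\ref{c:ochem}(b) is true for the pair $(n,k)$ if and only if either $k=0$ and $n\ge5$, or $k=1$ and $n\ge6$.
\end{theorem}

Finally, we answer the third question for $x>5$.

\begin{theorem}\label{t:shape}\leavevmode
\begin{enumerate}
\item[(a)] At every $x>5$ the function $\rho$ is continuous from the left. It is discontinuous at $x$ if and only if $x+v_i$ is an integer for some $i\ge0$. In particular, it is continuous at every irrational $x>5$.
\item[(b)] The value $\rho(x)$ is a quadratic irrational for every rational $x>5$, and for almost every real $x>5$.
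\item[(c)] For each integer $n\ge5$, the function $\rho$ takes continuum many values on $(n,n+1)$. So it is not piecewise constant, and some of its values are transcendental.
\end{enumerate}
\end{theorem}

The main new step is the lower bound in Theorem~\ref{t:main}. We cut an arbitrary $x$-free word into longer and longer pieces, trying to match the blocks of the optimal Sturmian word. A piece that fails to match may allow longer runs of sparse blocks next to it. We show that it always has enough extra $1$'s to pay for these runs, at every scale.

For the upper bounds we use \emph{markers}, that is, factors that occur only at block boundaries and therefore control the period of any long repetition. This is a standard device. Shallit, Shur, and Zorcic \cite{SSZ}, for instance, use it to build cubefree morphisms.

Section~\ref{s:main} proves Theorem~\ref{t:main} and Corollary~\ref{c:integer}. Section~\ref{s:shape} deduces Theorems~\ref{t:ochem} and~\ref{t:shape}, and Section~\ref{s:disc} describes what remains open.

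\section{Computing the Minimal Density}\label{s:main}

Throughout this section $x\ge(5+\sqrt5)/2$ is fixed, $\sigma=\sigma(x)$, and $n$ is the integer with $n<x\le n+1$. Thus $n\ge3$. We put
\[
t_i=q_{i-1}/q_i,\qquad \tau=(3-\sqrt5)/2=0.3819\ldots.
\]
By \eqref{e:digits}, the digit $m_i$ is the largest integer $m$ such that
\begin{equation}\label{e:greedy}
(m+2)q_i-q_{i-1}-2<xq_i .
\end{equation}

\subsection{Digits, blocks, and weights}

\begin{lemma}\label{l:digits}\leavevmode
\begin{enumerate}
\item[(a)] We have $m_0=n$. For $i\ge1$, we have $m_i=n-1$ if $v_i>n+1-x$, and $m_i=n-2$ otherwise.
\item[(b)] We have $m_i=n-1$ for all $i\ge1$ if and only if $x\ge1+\lambda_n$.
\item[(c)] For all $i\ge0$ we have $m_i\ge2$ and $t_i<\tau$.
\item[(d)] If $x\le22/5$, then $m_i=2$ for all $i\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $v_0=2$, we get $m_0=n$ and $q_1-q_0=n\ge3$. Suppose that $i\ge1$ and $q_i-q_{i-1}\ge3$. Then $0<v_i<1$, which gives the stated value of $m_i$. In particular $m_i\ge1$, so $q_{i+1}-q_i\ge q_i-q_{i-1}\ge3$, and the induction continues.

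(b) If $m_1=\cdots=m_{i-1}=n-1$, then $q_j=D_j$ for $0\le j\le i$. Write $\lambda=\lambda_n$. The recurrence gives
\[
D_i-\lambda D_{i-1}=\lambda^{1-i}(1+1/\lambda)\in(0,2)\qquad(i\ge1).
\]
Hence the numbers $(D_{i-1}+2)/D_i$ exceed $1/\lambda$ and tend to $1/\lambda$. They all exceed $n+1-x$ exactly when $x\ge n+1-1/\lambda=1+\lambda$.

(c) The bound $m_i\ge2$ follows from (a) if $n\ge4$, and from (a) and (b) if $n=3$. Next, $t_0=0$, and $t_i<\tau$ implies $t_{i+1}=1/(m_i+1-t_i)<1/(3-\tau)=\tau$.

(d) For $n=3$ use (b). For $n=4$ we have $v_1=3/5\le5-x$. For $i\ge2$ we have $q_i\ge14$, so $v_i<\tau+1/7<3/5$. Now use (a).
\end{proof}

Define the \emph{blocks} by $A_0=0$, $B_0=1$, and
\[
A_{i+1}=A_i^{m_i}B_i,\qquad B_{i+1}=A_i^{m_i-1}B_i,\qquad C_{i+1}=A_i^{m_i-2}B_i .
\]
These are Christoffel words, and $\mathbf s=\lim A_i$ is a Sturmian word, but we prove the few facts that we need. By induction,
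\[
|A_i|=q_i,\qquad |B_i|=q_i-q_{i-1},\qquad |C_i|=q_i-2q_{i-1}.
\]
Also by induction, $B_i$ ends with $1$, while $B_i^-0$ is a prefix of $A_i$. For $i\ge1$ it follows that $C_i$ ends with $1$, while $C_i^-0$ is a prefix of both $A_i$ and $B_i$. So none of $A_i,B_i,C_i$ is a prefix of another.

Write $A_i=0S_i$, and define the \emph{marker} $M_i=1S_i$, of length $q_i$. For $i\ge1$ we have $A_i=A_{i-1}B_i$, so
\[
S_i=S_{i-1}B_i,\qquad M_i=M_{i-1}B_i .
\]

\begin{lemma}\label{l:marker}
Let $w$ be a finite or infinite product of copies of $A_i$ and $B_i$ that begins with a copy of $A_i$. Then the occurrences of $M_i$ in $w$ end exactly where the copies of $B_i$ end. In particular, $M_i$ is a suffix of $A_{i+1}$.
\end{lemma}

\begin{proof}
This is clear for $i=0$. For $i\ge1$, regard $w$ as a product of copies of $A_{i-1}$ and $B_{i-1}$. By induction, the occurrences of $M_{i-1}$ end exactly where the copies of $A_i$ and $B_i$ end. Since $M_i=M_{i-1}B_i$, and $B_i$ is not a prefix of $A_i$, the claim follows.
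\end{proof}

Let $r_i=[m_i;1,m_{i+1}-1,1,m_{i+2}-1,\ldots]$. Then
\begin{equation}\label{e:r}
\sigma=1/r_0,\qquad r_i=m_i+1-1/r_{i+1},\qquad m_i<r_i<m_i+1 .
\end{equation}
Hence a lexicographically larger sequence of digits gives a strictly smaller value of $\sigma$.
Put $\alpha_{-1}=1$ and $\alpha_i=\alpha_{i-1}/r_i$. By \eqref{e:r},
\begin{equation}\label{e:alpha}
\alpha_{i-1}=(m_i+1)\alpha_i-\alpha_{i+1},\qquad \alpha_{i-1}>2\alpha_i>0 .
\end{equation}
The \emph{weight} of a finite word $u$ is $c(u)=|u|_1-\sigma|u|$. It is additive under concatenation. Induction with \eqref{e:alpha} gives
\begin{equation}\label{e:weights}
c(A_i)=-\alpha_i,\qquad c(B_i)=\alpha_{i-1}-\alpha_i,\qquad c(A_i^jB_i)=(m_i-j)\alpha_i-\alpha_{i+1}.
\end{equation}

\subsection{Markers: the upper bound}

\begin{lemma}\label{l:period}
Let $F$ be a word with period $p$, and let $M$ be a nonempty word.
\begin{enumerate}
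\item[(a)] If $|F|\ge ep+|M|$ for an integer $e\ge1$, then every occurrence of $M$ in $F$ belongs to a progression of $e$ occurrences with difference $p$.
\item[(b)] If $F$ contains two occurrences of $M$, then $p$ is at least the least distance between two occurrences of $M$ in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The possible starting positions of $M$ form an interval of $|F|-|M|+1$ integers. Within this interval, the set of occurrences is closed under shifts by $\pm p$. Both claims follow.
\end{proof}

The next proposition is essentially the known formula for powers in Sturmian words \cite{CdL,DL}. We prove it because we need a strict inequality for each individual factor.

\begin{proposition}\label{p:upper}
The word $\mathbf s$ is $x$-free and has density $\sigma$. Hence $\rho(x)\le\sigma$.
\end{proposition}

\begin{proof}
For every $i$, the word $\mathbf s$ is a product of copies of $A_i$ and $B_i$. Their weights are at most $\alpha_{i-1}$ in absolute value, and $\alpha_i\to0$. So the density is $\sigma$.

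Suppose that a factor $F$ has period $p$ and $|F|\ge xp$. Choose $i\ge0$ with $q_i\le p<q_{i+1}$, and view $\mathbf s$ as a product of copies of $A_{i+1}$ and $B_{i+1}$. By Lemma~\ref{l:marker}, the occurrences of $M_i$ end exactly where these copies end.

If $F$ does not contain $M_i$, then \eqref{e:greedy} gives the contradiction
\[
|F|\le|S_iA_i^{m_i}B_i^-|=(m_i+2)q_i-q_{i-1}-2<xq_i\le xp .
\]
So $F$ contains $M_i$. As $|F|\ge2p+q_i$, it contains two occurrences at distance $p$. Since $p<|A_{i+1}|<2|B_{i+1}|$, we get $p=|B_{i+1}|$. Then
\[
3+\frac{q_i}{p}=3+\frac1{m_i-t_i}<3+\frac1{2-\tau}=\frac{5+\sqrt5}2\le x .
\]
Thus $|F|>3p+q_i$, and $F$ contains three occurrences of $M_i$ in a progression with difference $p$. So two copies of $B_{i+1}$ are adjacent. This is impossible, because $\mathbf s$ is a product of copies of $A_{i+2}$ and $B_{i+2}$, and $m_{i+1}\ge2$.
\end{proof}

\subsection{Irregular pieces: the lower bound}

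\begin{proposition}\label{p:lower}
If $x\le29/7$ or $x\ge3+\sqrt3$, then $\rho(x)\ge\sigma$.
\end{proposition}

We treat the two ranges together. Put $\eta=0$ if $x\ge3+\sqrt3=1+\lambda_4$, and $\eta=1$ if $x\le29/7$. By Lemma~\ref{l:digits},
\begin{equation}\label{e:three}
m_i+\eta\ge3\qquad(i\ge1),
\end{equation}
and $m_i=2$ for all $i\ge1$ when $\eta=1$. For $i\ge1$, define the \emph{head} $H_i$ and the \emph{tail} $T_i$ by
\[
(H_i,T_i)=\begin{cases}(B_i^-,\ S_i),&\text{if }\eta=0;\\ (C_i^-,\ S_{i-1}C_i),&\text{if }\eta=1.\end{cases}
\]
In both cases $H_i$ is a prefix of $B_i^-$, and hence of $A_i$. Similarly, $T_i$ is a suffix of $S_i$, and hence of $A_i$.

Let $w$ be an infinite $x$-free word, and let $i\ge1$. Consider a factorization $w=ZX_1X_2\cdots$ into finite nonempty words. We call the $X_k$ \emph{pieces}, and label each of them as \emph{type A}, \emph{type B}, or \emph{irregular}.
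The left end of an irregular piece $X$ is \emph{bad} if the suffix of $w$ starting with this piece does not begin with $H_i$. Its right end is \emph{bad} if the prefix of $w$ ending with this piece does not end with $T_i$. Let $e(X)\in\{0,1,2\}$ be the number of bad ends. Other pieces have no bad ends.

We call the labelled factorization an \emph{$i$-factorization} if the following conditions hold.
\begin{enumerate}
\item[(F1)] Pieces of type A equal $A_i$, and pieces of type B equal $B_i$.
\item[(F2)] Each prefix $ZX_1\cdots X_k$, $k\ge0$, ends with $M_{i-1}$.
\item[(F3)] Each irregular piece $X$ satisfies
\[
c(X)-e(X)\alpha_i\ \ge\ \gamma_i,\qquad\text{where }\gamma_i=2\alpha_{i-1}-(3-2\eta)\alpha_i .
\]
\end{enumerate}
By (F2), a prefix of $w$ that ends with a piece of type B ends with $M_i$, and hence with $S_i$.

The first lemma shows that a bad end buys at most one extra copy of $A_i$. This is what the term $e(X)\alpha_i$ in (F3) pays for.

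\begin{lemma}\label{l:runs}
In an $i$-factorization, let $X$ and $X'$ be pieces not of type A, separated by exactly $j\ge0$ pieces, all of type A. Let $\delta$ count the bad ends among the right end of $X$ and the left end of $X'$. Then $j\le m_i+\delta+\eta$. If $X$ or $X'$ has type B, then $j\le m_i+\delta$.
\end{lemma}

\begin{proof}
If $U$ is a suffix and $V$ a prefix of $A_i$, and $j\ge1$, then $UA_i^jV$ has period $q_i$. So it can occur in $w$ only if its length is less than $xq_i$.

Let $\eta=0$. The maximality of $m_i$ in \eqref{e:greedy} gives
\[
|S_iA_i^{m_i+1}B_i^-|=(m_i+3)q_i-q_{i-1}-2\ge xq_i .
\]
The run $A_i^j$ is preceded by $S_i$ and followed by $B_i^-$, except at bad ends. Both words are shorter than $q_i$. So $j\ge m_i+1+\delta$ would give a word $UA_i^jV$ of length at least $xq_i$ in $w$.

Let $\eta=1$, so that $m_i=2$. By (F2), the run is preceded by $M_{i-1}$. This is a suffix of $A_i$ of length $q_{i-1}\ge q_i/5$. Since $21/5>x$, we get $j\le3$.
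It remains to exclude $j=3$ when $\delta=0$ and one of $X,X'$ has type B. In this case $w$ contains
\[
S_iA_i^3C_i^-\qquad\text{or}\qquad S_{i-1}C_iA_i^3B_i^- .
\]
Both words have length $5q_i-2q_{i-1}-2$, so it suffices to check that $(2q_{i-1}+2)/q_i\le5-x$.
If $x\le4$, then $q_0,q_1,\ldots=1,4,11,\ldots$. The quotient equals $1$ for $i=1$, and is less than $2\tau+2/11<1$ afterwards.
If $4<x\le29/7$, then $q_0,q_1,\ldots=1,5,14,37,\ldots$. The quotient equals $4/5$ for $i=1$ and $6/7$ for $i=2$, and is less than $2\tau+2/37<6/7$ afterwards.
\end{proof}

\begin{lemma}\label{l:short}
Let $i\ge0$ and $0\le j\le m_i-2$. An occurrence of $Y=A_i^jB_i$ in $w$ that is preceded by $M_i$ satisfies {\rm(F3)} at level $i+1$.
\end{lemma}

\begin{proof}
By \eqref{e:weights}, $c(Y)=(m_i-j)\alpha_i-\alpha_{i+1}$.
If $\eta=0$, then $c(Y)-2\alpha_{i+1}\ge2\alpha_i-3\alpha_{i+1}=\gamma_{i+1}$.
If $\eta=1$ and $j=m_i-2$, then $Y=C_{i+1}$ has no bad ends, and $c(Y)=2\alpha_i-\alpha_{i+1}=\gamma_{i+1}$.
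If $\eta=1$ and $j<m_i-2$, then $c(Y)-2\alpha_{i+1}\ge3\alpha_i-3\alpha_{i+1}\ge\gamma_{i+1}$, by \eqref{e:alpha}.
\end{proof}

\begin{lemma}\label{l:induction}
Let $w$ be an infinite $x$-free word whose prefixes have weights tending to $-\infty$. Then $w$ has an $i$-factorization for every $i\ge1$.
\end{lemma}

\begin{proof}
For $i=1$, cut $w$ after every $1$, and let $Z$ be the first part. The pieces have the form $0^j1$ with $j\le m_0$. Give type A to those with $j=m_0$, and type B to those with $j=m_0-1$. The others are irregular, and satisfy (F3) by Lemma~\ref{l:short}.

Now suppose that we have an $i$-factorization, and write $m=m_i$. By \eqref{e:alpha} and \eqref{e:three},
\begin{equation}\label{e:gain}
\gamma_i-(m+\eta)\alpha_i=(m-1+\eta)\alpha_i-2\alpha_{i+1}\ \ge\ 2\alpha_i-2\alpha_{i+1}>0 .
\end{equation}

We first show that infinitely many pieces have type B. Runs of $A_i$ are finite, so otherwise $w$ would end with $W_1A_i^{j_1}W_2A_i^{j_2}\cdots$, where all the $W_k$ are irregular pieces. By Lemma~\ref{l:runs}, (F3), and \eqref{e:gain}, for every $\ell$ we would have
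\[
c(W_1A_i^{j_1}\cdots A_i^{j_{\ell-1}}W_\ell)\ \ge\ \sum_{k=1}^{\ell}\bigl(c(W_k)-e(W_k)\alpha_i\bigr)-(\ell-1)(m+\eta)\alpha_i>0 .
\]
This contradicts the assumption on $w$.

Cut $w$ after every piece of type B, and let the first part be the new $Z$. Each cut is preceded by $M_i$, so (F2) holds at level $i+1$. Each new piece follows an old piece of type B, and has the form
\[
Y=A_i^{j_0}\,W_1\,A_i^{j_1}\cdots W_\ell\,A_i^{j_\ell}\,B_i ,
\]
where $\ell\ge0$ and the $W_k$ are old irregular pieces.

\bigskip\noindent\emph{Case 1}: $\ell=0$.
Lemma~\ref{l:runs} gives $j_0\le m$. Give $Y$ type A if $j_0=m$, and type B if $j_0=m-1$. Otherwise declare it irregular; then it satisfies (F3) by Lemma~\ref{l:short}.

\bigskip\noindent\emph{Case 2}: $\ell\ge1$.
Declare $Y$ irregular. Below, $e(Y)$ refers to level $i+1$, and $e(W_k)$ to level $i$.
If $j_0\ge m$, then $Y$ begins with $A_i^m$, and hence with $B_{i+1}^-$ and with $H_{i+1}$. If $j_\ell\ge m$, then $Y$ ends with $A_{i+1}$, and hence with $T_{i+1}$.
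So a bad left end of $Y$ forces $j_0\le m-1$, and a bad right end forces $j_\ell\le m-1$. Each of these improves the bound of Lemma~\ref{l:runs} by at least $1$, and they concern different runs.
The first and last runs are adjacent to pieces of type B. Adding the bounds for all $\ell+1$ runs, we get
\[
\sum_{k=0}^{\ell}j_k\ \le\ (\ell+1)m+(\ell-1)\eta+\sum_{k=1}^{\ell}e(W_k)-e(Y).
\]
Since $c(B_i)-m\alpha_i=-\alpha_{i+1}$, it follows from (F3) and \eqref{e:gain} that
\begin{align*}
c(Y)-e(Y)\alpha_{i+1}\ \ge\ c(Y)-e(Y)\alpha_i
&\ \ge\ \ell\bigl(\gamma_i-(m+\eta)\alpha_i\bigr)+\eta\alpha_i-\alpha_{i+1}\\
&\ \ge\ (2+\eta)\alpha_i-3\alpha_{i+1}\ \ge\ \gamma_{i+1}.
\end{align*}
The last step uses $\alpha_i>2\alpha_{i+1}$. Thus $Y$ satisfies (F3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Suppose that $\rho(x)<\sigma$. Then, for some $\varepsilon>0$, there are arbitrarily long $x$-free words $u$ with $c(u)\le-2\varepsilon|u|$. Define $c'(v)=c(v)+\varepsilon|v|$. Write $u=u'u''$, where $u'$ maximizes $c'$ among the prefixes of $u$, including the empty one.
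Every prefix $v$ of $u''$ has $c'(v)\le0$. Also $c'(u'')\le c'(u)\le-\varepsilon|u|$, so $|u''|\ge\varepsilon|u|$. By K\"onig's lemma, there is an infinite $x$-free word $w$ all of whose prefixes $v$ satisfy $c(v)\le-\varepsilon|v|$.

Choose $i\ge1$ with $\alpha_i<\varepsilon$, and take an $i$-factorization of $w$, by Lemma~\ref{l:induction}. Pieces of type A have weight $-\alpha_i$, and all other pieces have positive weight. Hence
\[
c(ZX_1\cdots X_k)\ge c(Z)-\alpha_i|X_1\cdots X_k|
\]
for all $k$. For large $k$ this contradicts the choice of $w$.
\end{proof}

\subsection{Non-Sturmian words: proof of Theorem~\ref{t:main}}

In the remaining range, a copy of $C_k$ allows one extra copy of $A_k$ on each side, and this saves more than it costs.

\begin{proposition}\label{p:gap}
If $29/7<x<3+\sqrt3$, then $\rho(x)<\sigma$.
\end{proposition}

\begin{proof}
Here $n=4$. If $x\le22/5$, put $h=0$ and $k=2$. Otherwise put $h=1$, and let $k$ be the least index with $m_k=2$. This index exists by Lemma~\ref{l:digits}(b), and $k\ge2$ because $v_1=3/5>5-x$. In both cases $m_k=2$, and we claim that
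\begin{equation}\label{e:facts}
q_k\ge3q_{k-1}-1,\qquad 5q_k-2q_{k-1}-2<xq_k,\qquad h+3+\tau<x,\qquad r_{k+1}<h+3 .
\end{equation}
The third inequality is clear, and the fourth follows from $m_{k+1}\le h+2$. If $k=2$, then $(q_1,q_2)$ is $(5,14)$ for $h=0$ and $(5,19)$ for $h=1$, and the first two inequalities are immediate. If $k\ge3$, then $m_{k-1}=3$ gives $3q_{k-1}<q_k<4q_{k-1}$. Also $m_2=3$ gives $5-x<v_2=7/19<2q_{k-1}/q_k$. This proves \eqref{e:facts}.

Write $A,B,C,M$ for $A_k,B_k,C_k,M_{k-1}$. Put $Y=A^3CA^3B$, and let $w=\varphi(\mathbf t)$, where $\varphi$ is the morphism
\[
\varphi(0)=Y(A^2B)^h,\qquad \varphi(1)=Y(A^2B)^{h+1}.
\]
By \eqref{e:alpha} and \eqref{e:weights}, we have $c(A^2B)=-\alpha_{k+1}$ and $c(Y)=3\alpha_{k-1}-8\alpha_k=\alpha_k-3\alpha_{k+1}$. Therefore
\[
c(\varphi(01))=c(\varphi(10))=(2r_{k+1}-2h-7)\,\alpha_{k+1}<0,
\]
and $w$ has density less than $\sigma$. It remains to show that $w$ is $x$-free.

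By Lemma~\ref{l:marker} at level $k-1$, the occurrences of $M$ in $w$ end exactly where the copies of $A$, $B$, and $C$ end. None of these three words is a prefix of another. So the occurrences of $MB$ mark exactly the copies of $B$, and those of $MC$ mark exactly the copies of $C$. Note that $|MB|=q_k$ and $|MC|=|B|$.
Suppose that a factor $F$ has period $p$ and $|F|\ge xp$; in particular $|F|\ge4p+1$. We use Lemma~\ref{l:period} throughout.

\bigskip\noindent\emph{Case 1}: $F$ contains $MC$.
Then $F$ contains two occurrences of $M$, so $p\ge|C|$. By \eqref{e:facts}, $|MC|=q_{k-1}+|C|\le2|C|+1\le2p+1$. So $F$ contains two occurrences of $MC$ at distance $p$. Hence $p\ge|Y|>7|MC|$, and $|F|>4p+p/7>4p+|MC|$.

Let the occurrences of $MC$ in $F$ occupy $\nu$ residue classes modulo $p$. There are at least $4\nu$ occurrences. The distances between consecutive ones form a sequence with period $\nu$ and with at least $4\nu-1\ge2\nu+1$ terms. These distances are the lengths $|\varphi(a)|$ for consecutive letters $a$ of $\mathbf t$. Since $|\varphi(0)|\ne|\varphi(1)|$, this contradicts the overlap-freeness of $\mathbf t$.

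\bigskip\noindent\emph{Case 2}: $F$ contains $MB$ but not $MC$.
Now $F$ contains at least two occurrences of $M$, and any two are at least $|B|$ apart. So $p\ge|B|>q_k/2$, and $F$ contains two occurrences of $MB$ at distance $p$. No copy of $C$ lies between them, so $p\ge|A^2B|=q_{k+1}>q_k/\tau$.
By \eqref{e:facts}, $|F|>(h+3)p+q_k$, so $F$ contains $h+3$ occurrences of $MB$. But at most $h+2$ copies of $B$ lie between consecutive copies of $C$, and none precedes the first one. This is a contradiction.

\bigskip\noindent\emph{Case 3}: $F$ contains neither $MB$ nor $MC$.
Then $F$ is a factor of one of the words
\[
S_{k-1}CA^3B^-,\qquad S_kA^2B^-,\qquad S_kA^3C^- .
\]
Each is a factor of $A^5$ of length at most $5q_k-2q_{k-1}-2<xq_k$. Hence $p<q_k$. Consecutive occurrences of $M$ in $A^5$ are $q_k$ apart, so $F$ contains at most one of them. Thus $F$ is a factor of $MA^2$. But $MA^2$ occurs in the prefix $A_{k+1}^2=A^2BA^2B$ of $\mathbf s$, which contradicts Proposition~\ref{p:upper}.
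\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Combine Propositions~\ref{p:upper}, \ref{p:lower}, and~\ref{p:gap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:integer}]
Take $x=N=n+1$. By Lemma~\ref{l:digits}(b) and \eqref{e:r}, we have $r_1=\lambda_n$ and $r_0=n+1-1/\lambda_n=1+\lambda_n$. Hence
$\rho(N)=2/\bigl(N+1+\sqrt{(N+1)(N-3)}\bigr)$, which is the stated value.
\end{proof}

\section{The Shape of the Function}\label{s:shape}

\subsection{Ochem's intervals: proof of Theorem~\ref{t:ochem}}

None of the intervals $[1+\lambda_n,n+1]$ meets $(29/7,\,3+\sqrt3)$. So part (a) of the conjecture follows from Theorem~\ref{t:main} and Lemma~\ref{l:digits}(b).

For part (b), let $n\ge4$, and put $\Delta_j=q_j^2-q_{j-1}q_{j+1}$. Direct calculation gives
\begin{equation}\label{e:sign}
q_jq_{j+1}(v_j-v_{j+1})=2(q_{j+1}-q_j)-\Delta_j,\qquad\text{and}\qquad \Delta_{j+1}=\Delta_j\ \text{ if } m_{j+1}=m_j .
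\end{equation}
The same calculation for the sequence $(D_j)$ gives $D_j^2-D_{j-1}D_{j+1}=n+2$ for all $j\ge0$. As $2(D_{j+1}-D_j)\ge2n>n+2$, it also confirms that $U_{n,j}$ increases with $j$.

Let $x\in(U_{n,k},U_{n,k+1}]$. By Lemma~\ref{l:digits}(a), we have $m_1=\cdots=m_k=n-1$ and $m_{k+1}=n-2$. Moreover $q_j=D_j$ for $0\le j\le k+1$, and
\[
v_{k+1}=n+1-U_{n,k+1}\le n+1-x .
\]
The conjectured value is the one obtained if all later digits equal $n-2$.
We have $q_{k+2}=(n-1)D_{k+1}-D_k$ and $\Delta_{k+1}=n+2+D_kD_{k+1}$. By \eqref{e:sign}, the inequality $v_{k+2}\le v_{k+1}$ is therefore equivalent to
\begin{equation}\label{e:test}
(2n-4-D_k)\,D_{k+1}\ \ge\ 2D_k+n+2 .
\end{equation}
For $k=0$ this reads $(2n-5)(n+1)\ge n+4$, which holds for all $n\ge4$. For $k=1$ it reads $(n-5)(n^2+n-1)\ge3n+4$, which holds exactly for $n\ge6$. For $k\ge2$ the left side is negative.

If \eqref{e:test} fails, take $x=U_{n,k+1}$. Then $v_{k+2}>n+1-x$, so $m_{k+2}=n-1$. Hence $\sigma(x)$ is less than the conjectured value, and so is $\rho(x)$.

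If \eqref{e:test} holds, then $m_{k+2}=n-2$. As long as the digits stay equal to $n-2$, the number $\Delta_j$ stays constant while $q_{j+1}-q_j$ grows. By \eqref{e:sign} and induction, $v_{k+1}\ge v_{k+2}\ge v_{k+3}\ge\cdots$, and all later digits equal $n-2$. So $\sigma(x)$ is the conjectured value on the whole interval.
For $n\ge5$, Theorem~\ref{t:main} now proves the conjecture. The only other pair is $(n,k)=(4,0)$. There the interval is $(4,22/5]$, and the conjecture fails because $\rho(22/5)<\sigma(22/5)$. \qed

\subsection{Jumps and values: proof of Theorem~\ref{t:shape}}

We have $\rho=\sigma$ on $(5,\infty)$.

\medskip\noindent(a)
Fix $x>5$ and $j\ge0$. By \eqref{e:digits} and induction, the digits $m_0,\ldots,m_j$ are constant on some interval $(x-\varepsilon,x]$. They are also constant on some interval $[x,x+\varepsilon)$ if none of $x+v_0,\ldots,x+v_j$ is an integer. Continued fractions with a long common beginning are close, so the continuity claims follow.

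Now let $i$ be the least index for which $x+v_i$ is an integer. Every $y$ slightly greater than $x$ has the same digits as $x$ before index $i$, while $m_i(y)=m_i(x)+1$. Then $r_i(y)>m_i(x)+1>r_i(x)$. By \eqref{e:r}, $\rho(y)$ is bounded above by a constant smaller than $\rho(x)$, so $\rho$ is discontinuous at $x$.

\medskip
For the other two parts, let $n\ge5$ and $x\in(n,n+1]$. Put $\theta=n+1-x$, and $d_i=m_i-(n-2)\in\{0,1\}$ for $i\ge1$. With $g_d(t)=1/(n-1+d-t)$, we have
\begin{equation}\label{e:dyn}
t_{i+1}=g_{d_i}(t_i),\qquad d_i=1\iff t_i+2/q_i>\theta .
\end{equation}
The maps $g_0,g_1$ send $I=[0,1/2]$ into itself and have derivatives in $(0,1/12)$. The interval $g_1(I)$ lies strictly to the left of $g_0(I)$.
For a binary word $u=u_1\cdots u_L$, put $I_u=g_{u_1}\circ\cdots\circ g_{u_L}(I)$. These $2^L$ closed intervals are disjoint, and lexicographically larger words give intervals further to the left. For $i>L$,
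\begin{equation}\label{e:past}
t_i\in I_u,\qquad\text{where }u=d_{i-1}d_{i-2}\cdots d_{i-L}.
\end{equation}
The set $K=\bigcap_L\bigcup_{|u|=L}I_u$ has measure zero. By the identity in \eqref{e:r}, each of its points is the value of an infinite continued fraction, and so is irrational.

\medskip\noindent(b)
It suffices to treat $\theta\notin K$. Choose $L$ so that $\theta$ lies in no $I_u$ with $|u|=L$. For large $i$, the number $2/q_i$ is less than the distance from $\theta$ to these intervals. By \eqref{e:dyn} and \eqref{e:past}, $d_i$ is then a fixed function of the preceding $L$ digits. So the digits are eventually periodic, and $\rho(x)$ is a quadratic irrational.

\medskip\noindent(c)
We use the classical lexicographic extremality of mechanical words (see \cite{AG}), in a form that is easy to check directly. Fix $\xi\in(0,1)$, and let $z=z_1z_2\cdots$, where $z_\ell=\lfloor(\ell+1)\xi\rfloor-\lfloor\ell\xi\rfloor$. For $\ell\ge1$, the prefixes of length $\ell$ of $0z$ and $1z$ contain $\lfloor\ell\xi\rfloor$ and $\lfloor\ell\xi\rfloor+1$ ones, respectively.
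Let $\theta$ be the common point of the intervals $I_{z_1\cdots z_L}$, and let $x=n+1-\theta\in(n,n+1)$. We show that $d_1d_2\cdots$ has density $\xi$.

Fix $L$, let $i$ be large, and let $u$ be as in \eqref{e:past}. If $u<z_1\cdots z_L$ lexicographically, then $t_i>\theta$, so $d_i=1$. If $u>z_1\cdots z_L$, then $t_i+2/q_i<\theta$, so $d_i=0$. Consequently
\[
0z_1\cdots z_L\ \le\ d_id_{i-1}\cdots d_{i-L}\ \le\ 1z_1\cdots z_L .
\]
If the right inequality is strict, stop at the first difference. This gives a prefix of the middle word of some length $\ell$ with $\lfloor\ell\xi\rfloor$ ones. If it is an equality, the whole middle word has at most $(L+1)\xi+1$ ones. Either way, some nonempty prefix has a proportion of ones at most $\xi+1/(L+1)$.

We can cut such prefixes off $d_id_{i-1}\cdots d_1$ repeatedly, until a word of bounded length remains. So the upper density of $d_1d_2\cdots$ is at most $\xi+1/(L+1)$. In the same way, the left inequality shows that the lower density is at least $\xi-1/(L+1)$. As $L$ is arbitrary, the density is $\xi$.

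Different values of $\xi$ thus give different digit sequences, and hence different values of $\rho$. \qed

\section{Discussion}\label{s:disc}

1. For $29/7<x<3+\sqrt3$ we prove only that $\rho(x)<\sigma(x)$, and the exact value remains open. The words in Proposition~\ref{p:gap} are not claimed to be optimal. An exact solution would have to decide, at each level with $m_i=2$, how often to use the block $A_i^3C_iA_i^3B_i$.

\medskip\noindent
2. For $x<(5+\sqrt5)/2$ no Sturmian word is $x$-free, and our method has no candidate word to compare against. In particular, we do not determine $\rho(3)$. By Corollary~\ref{c:integer}, this is now the only integer exponent greater than $2$ for which the minimal density is unknown.

\end{document}
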